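\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}
\title{On the coniveau of the integral cohomology of the classifying stack of $PGL_{n,\C}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex linear algebraic group and $A_G^*$ the Chow ring of its classifying stack (\cite{To}). The cycle map
\[
\mathrm{cl}:A_G^i\longrightarrow H^{2i}(\B G,\Z)
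\]
is an isomorphism rationally, but it need not be surjective. Its cokernel can be examined one layer at a time. Let $N^aH^{2i}$ be the group of classes that vanish outside a closed algebraic subset of codimension $a$ in an approximation of $\B G$. For $i\geq 2$ we have
\[
\mathrm{im}(\mathrm{cl})=N^iH^{2i}\subset\cdots\subset N^2H^{2i}\subset N^1H^{2i}=H^{2i}(\B G,\Z).
\]
The top layer is the one visible over fields. There is a natural injection
\[
r:H^{2i}(\B G,\Z)/N^2\hookrightarrow H^{2i-1}\bigl(\C(V)^G,\Q/\Z\bigr),
\]
where $V$ is a sufficiently large representation of $G$. For $i=2$ this is the mechanism behind the Rost invariant, so we call $r(c)$ the \emph{higher Rost invariant} of $c$. These invariants already occur in type $A$: for $G=SL_8/\mu_2$ the cycle map is not surjective in codimension two (\cite{An}).

For $G=PGL_n$, a nonzero higher Rost invariant would be a new cohomological invariant of central simple algebras. If it were unramified, it would show that the centre $Z(n)$ of the generic division algebra of degree $n$ is not stably rational. That problem goes back to Procesi (\cite{Pr}); see \cite{Be} for its present state.

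One cannot look for such invariants by going through a list of generators. Vezzosi found generators of $A^*_{PGL_3}$ in \cite{Ve}, and Vistoli treated the Chow ring and the cohomology for all odd primes in \cite{Vi}. The integral cohomology is also known for $n=4$ (\cite{Fa}), and for all $n$ in low degrees (\cite{Gu}, \cite{FZZZ}). In general it surjects onto the ring of integral Weyl invariants (\cite{CG}), a ring for which no general presentation is available. The closest earlier results concern $i=2$. Saltman proved that $Z(n)$ has no unramified cohomology in degree three (\cite{Sa}), and Merkurjev determined the degree three invariants of $PGL_n$ (\cite{Me}).

In this paper we prove that the higher Rost invariants of $PGL_n$ vanish for all $n$ and all $i$. No knowledge of generators is needed.

\smallskip

Here are the precise statements.

\begin{theorem}\label{main}
For all $n\geq 2$ and $i\geq 2$,
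\[
H^{2i}(\B PGL_n,\Z)=N^2H^{2i}(\B PGL_n,\Z).
\]
\end{theorem}

Thus every integral characteristic class of degree $2i\geq 4$ of an Azumaya algebra on a smooth complex variety vanishes outside a closed subset of codimension two (Proposition \ref{azumaya}).

We deduce Theorem \ref{main} from a statement on the Cheeger--Simons classes of projective representations of finite groups.

\begin{theorem}\label{finite}
Let $S$ be a finite group, $\rho:S\to PGL_n(\C)$ a homomorphism, and $c\in H^{2i}(\B PGL_n,\Z)$ with $i\geq 2$. Let $\widehat c\in H^{2i-1}(S,\Q/\Z)$ be the class whose Bockstein is $\rho^*c$. For every field $F\supset\C$ and every $S$-torsor over $F$, the image of $\widehat c$ in $H^{2i-1}(F,\Q/\Z)$ is zero.
\end{theorem}

It follows that an infinite family of obstructions to the stable rationality of $Z(n)$ vanishes.

\begin{theorem}\label{models}
Let $X$ be a smooth projective complex variety whose function field is stably isomorphic to $Z(n)$. Then $H^{2i}(X,\Z)/N^2$ is torsion-free for all $i\geq 2$.
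\end{theorem}

For $i=2$ this is equivalent to Saltman's theorem over $\C$ (Remark \ref{saltman}).

The algebraic core of the paper is the following result. Say that a representation of $GL_n$ has \emph{weight} $k$ if a scalar $t$ acts as $t^k$. If $W$ and $W'$ have the same weight and dimension, then $\det W\simeq\det W'$. Fix such an isomorphism. The group $PGL_n$ then acts on the variety $SL(W,W')$ of linear isomorphisms $W\to W'$ of determinant one.

\begin{theorem}\label{detone}
Let $W$ and $W'$ be nonzero representations of $GL_n$ of the same weight and dimension. The twist of $SL(W,W')$ by any $PGL_n$-torsor over any field $F\supset\C$ has an $F$-point.
\end{theorem}

As in \cite{Pr} and \cite{Ve}, the proof starts by diagonalizing a generic matrix. We then invert certain minors of a second matrix. This kills the Picard groups of all the covers attached to Young subgroups, while every unit it creates is a reduced norm.

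To pass to Theorem \ref{finite}, we use that a Brauer class is topologically trivial on a small Zariski open set. Such trivializations are familiar from the period--index problem (e.g.\ \cite{Ho}). On that open set, $c$ is the leading term of a virtual representation of $GL_n$, and Theorem \ref{detone} controls the associated secondary class in $K$-theory.

These results fall short of the main open problems on $\B PGL_n$. We do not compute $A^*_{PGL_n}$, we do not decide Totaro's conjecture on the refined cycle map, and we do not decide whether $Z(n)$ is stably rational. We treat only the invariants of the form $r(c)$. The Brauer class, and the degree four invariant of $PGL_4$ found in \cite{RST}, are not of this form.

\bigskip

\noindent\textbf{Conventions and notations.} Varieties are over $\C$. Cohomology, complex $K$-theory $K^*$ and connective $K$-theory $ku^*$ of a variety are those of its space of complex points. If $X$ is irreducible and $h^*$ is one of these theories, we write
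\[
h^*(\eta_X)=\varinjlim h^*(X^\circ),
\]
where $X^\circ$ runs over the nonempty Zariski open subsets. To \emph{shrink} $X$ is to replace it by such a subset. We identify $H^*(\eta_X,\Q/\Z)$ with the Galois cohomology of $\C(X)$. The Bockstein of $\Z\to\Q\to\Q/\Z$ is denoted by $\beta$. Throughout, $n\geq 2$, $\widetilde T\subset GL_n$ is the diagonal torus, and $T$ is its image in $PGL_n$.

\section{Basic notations and results}

The material of this section is known or elementary.

\subsection{Coniveau and higher Rost invariants}

Let $X$ be smooth and connected. For an abelian group $M$, let $\HH^j(M)$ be the Zariski sheaf associated with $H^j(-,M)$.

\begin{theorem}[Bloch--Ogus; Colliot-Th\'el\`ene--Voisin]\label{BO}
\textup{(i)} The groups $H^a(X,\HH^j(M))$ are the cohomology groups of the complex of residues
\[
H^j(\eta_X,M)\to\bigoplus_{\mathrm{codim}\,D=1}H^{j-1}(\eta_D,M)\to\bigoplus_{\mathrm{codim}\,D=2}H^{j-2}(\eta_D,M)\to\cdots.
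\]
The coniveau spectral sequence agrees, from $E_2$ on, with the Leray spectral sequence $H^a(X,\HH^j(M))\Rightarrow H^{a+j}(X,M)$.

\textup{(ii)} The sheaves $\HH^j(\Z)$ are torsion-free. In particular $H^j(\eta_X,\Z)$ is torsion-free, and the sequence
\begin{equation}\label{coeff}
0\to\HH^j(\Z)\to\HH^j(\Q)\to\HH^j(\Q/\Z)\to 0
\end{equation}
is exact.
\end{theorem}

For (i) see \cite{BO} and \cite{Pa}. Part (ii) is \cite[Th.~3.1]{CTV} and rests on the norm residue theorem.

By (i), pullback along morphisms of smooth varieties preserves the filtration $N^a$, and there are natural injections
\begin{equation}\label{edge}
H^m(X,M)/N^1\hookrightarrow H^0(X,\HH^m(M)),\qquad
\varepsilon:N^1/N^2\hookrightarrow H^1(X,\HH^{m-1}(M)).
\end{equation}
Moreover, $H^a(X,\HH^j(M))$ does not change if we remove a closed subset of codimension at least $a+2$.

Consider the condition
\[
H^0(X,\HH^j(\Q))=0\quad\text{for all }j>0.\tag{$*$}
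\]
It holds for affine space, and it survives the removal of a closed subset of codimension at least two. If $X'\to X$ is a dominant morphism of smooth varieties and $X'$ satisfies $(*)$, then so does $X$. To see this, restrict to a smooth subvariety of $X'$ that is generically finite and dominant over $X$, and use the transfer.

Suppose that $X$ satisfies $(*)$, that $m\geq 2$, and that the rational image of $c\in H^m(X,\Z)$ lies in $N^2$. Since $H^m(\eta_X,\Z)$ is torsion-free, $c\in N^1$. The class $\varepsilon(c)$ dies in $H^1(X,\HH^{m-1}(\Q))$. By (\ref{coeff}) and $(*)$, it is the coboundary of a unique element
\[
r(c)\in H^0(X,\HH^{m-1}(\Q/\Z))\subset H^{m-1}(\eta_X,\Q/\Z).
\]
By construction,
\begin{equation}\label{criterion}
r(c)=0\iff c\in N^2H^m(X,\Z),
\end{equation}
and $r$ commutes with pullback between varieties satisfying $(*)$. For $m=4$ this is the construction of \cite{CTV}.

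\begin{lemma}\label{bockstein}
Suppose that $X$ satisfies $(*)$. For $y\in H^{m-1}(X,\Q/\Z)$, the class $r(\beta y)$ is, up to sign, the restriction of $y$ to $\eta_X$.
\end{lemma}

\begin{proof}
By (\ref{coeff}) there is a divisor $D$ such that $y$ lifts on $X^\circ=X\setminus D$ to a rational class $\widetilde y$. Represent $y$ by a rational cochain $y_0$ on $X$ with integral coboundary. After changing $y_0$ by an integral cochain and a rational coboundary, we may assume that $y_0|_{X^\circ}$ is a cocycle representing $\widetilde y$.

Then $dy_0$ defines a class in $H^m(X,X^\circ;\Z)$. It lifts $\beta y$, and its rational image is the boundary of $\widetilde y$. Its components at the generic points of $D$ therefore represent $\varepsilon(\beta y)$, and they are also the residues of $\widetilde y$. These residues represent the coboundary of $y$ for (\ref{coeff}).
\end{proof}

Let $G$ be a linear algebraic group. As in \cite{To}, choose a representation $V$ and an open subset $U$ on which $G$ acts freely, with a quotient variety $U/G$ and with $V\setminus U$ of codimension large compared with $i$. Then $H^{2i}(U/G,\Z)=H^{2i}(\B G,\Z)$, and $N^aH^{2i}(\B G,\Z)$ refers to this variety. It satisfies $(*)$, being dominated by $U$. Its rational classes of degree $2i$ are algebraic. So $r(c)$ is defined for all $c\in H^{2i}(\B G,\Z)$ with $i\geq 2$.

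\subsection{Miscellaneous results}

Statements close to the next lemma appear in \cite[\S 2]{Er}.

\begin{lemma}\label{genericK}
Let $X$ be smooth and connected.

\textup{(i)} A class in $ku^j(\eta_X)$ with zero Chern character is zero.

\textup{(ii)} Let $\kappa\in K^{-1}(\eta_X)$. If $\ch(\kappa)$ has no component of degree less than $d$, then its component of degree $d$ lies in $H^d(\eta_X,\Z)$.
\end{lemma}

\begin{proof}
Take the direct limit of the Atiyah--Hirzebruch spectral sequences of the open subsets of $X$. Their filtrations have uniformly bounded length. The differentials vanish rationally, and the limit $E_2$-term is torsion-free by Theorem \ref{BO}. So the limit spectral sequence degenerates. A nonzero class therefore has a nonzero leading term in some $H^e(\eta_X,\Z)$. This term is the lowest nonzero component of its Chern character, and both assertions follow.
\end{proof}

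The following is a special case of the main result of \cite{CGR}, with an explicit subgroup.

\begin{lemma}\label{versal}
Let $S=T[n]\rtimes S_n\subset PGL_n$. For every field $F\supset\C$, the map $H^1(F,S)\to H^1(F,PGL_n)$ is surjective.
\end{lemma}

\begin{proof}
Let $A$ be central simple of degree $n$, with a maximal \'etale subalgebra $L$. The twist of $T$ by the $S_n$-torsor of $L$ is $T_L=R_{L/F}\mathbf G_m/\mathbf G_m$. The class of $A$ lies in
\[
H^1(F,T_L)=\ker(\mathrm{Br}\,F\to\mathrm{Br}\,L).
\]
It is killed by $n$, so it comes from $H^1(F,T_L[n])$. This gives an $S$-torsor whose associated algebra has degree $n$ and Brauer class $[A]$.
\end{proof}

We also recall a standard fact (\cite[\S 2.6]{GS}). For a central simple $F$-algebra $A$, the group $\Nrd(A^\times)\subset F^\times$ is generated by the norms from the finite field extensions that split $A$. Hence it depends only on the Brauer class of $A$. For every integer $k$ and every finite extension $L/F$, it satisfies
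\begin{equation}\label{norms}
\Nrd(A^\times)\subset\Nrd\bigl((A^{\otimes k})^\times\bigr),\qquad
N_{L/F}\,\Nrd(A_L^\times)\subset\Nrd(A^\times).
\end{equation}

\section{Isomorphisms of determinant one}

In this section we prove Theorem \ref{detone}.

For $z\in M_n$ and subsets $I,J\subset\{1,\dots,n\}$ of the same size, let $z_{IJ}$ be the minor with rows $I$ and columns $J$. Let $\Omega$ be the affine variety of pairs $(x,z)$ such that
\begin{itemize}
\item $x=\mathrm{diag}(x_1,\dots,x_n)$ has distinct diagonal entries;
\item $z_{IJ}\neq 0$ whenever $I$ and $J$ are nonempty, disjoint and of the same size.
\end{itemize}
The group $T\rtimes S_n$ acts on $\Omega$ by conjugation. The action is free: an element fixing $x$ lies in $T$, and the off-diagonal entries of $z$ are nonzero. For a subgroup $H\subset S_n$ put
\[
X_H=\Omega/(T\rtimes H),\qquad F_H=\C(X_H).
\]
In this section $X=X_{S_n}$ and $F=F_{S_n}$. The varieties $X_H$ are smooth, and $\pi_H:X_H\to X$ is finite \'etale.

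Let $\mathcal V_k(H)$ be the category of $(\widetilde T\rtimes H)$-equivariant vector bundles on $\Omega$ on which the scalars act with weight $k$. Bundles of weight zero descend to $X_H$. Let $E$ be the standard representation of $GL_n$, and let $A$ be the generic fibre on $X$ of $\mathrm{End}(E)$.

If $\mathcal W\in\mathcal V_k(H)$ is nonzero, then $\mathrm{End}(\mathcal W)$ descends to an Azumaya algebra on $X_H$, whose reduced norm is the determinant. Its generic fibre is Brauer equivalent to $A^{\otimes k}\otimes F_H$, because $\mathrm{Hom}(\mathcal W,E^{\otimes k})$ has weight zero and gives a Morita equivalence. We put
\[
\mathcal N_k=\Nrd\bigl((A^{\otimes k})^\times\bigr)\subset F^\times.
\]

\subsection{Units and line bundles on the quotients of $\Omega$}

The polynomials $x_a-x_b$ (for $a<b$) and $z_{IJ}$ (for disjoint $I,J$) are irreducible and pairwise non-associate. So they form a basis of $\mathcal O(\Omega)^\times/\C^\times$.

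\begin{proposition}\label{units}
Every unit of $X$ lies in $\mathcal N_1$, and hence in $\mathcal N_k$ for all $k$.
\end{proposition}

\begin{proof}
The exponents of an invariant unit of $\Omega$ are constant on $S_n$-orbits. Such a unit is therefore of the form
\[
\lambda\,v^{e}\prod_{1\leq j\leq n/2}P_j^{e_j},\qquad
v=\prod_{a<b}(x_a-x_b),\qquad
P_j=\prod_{\{I,J\}}z_{IJ}z_{JI}.
\]
Here $\lambda\in\C^\times$, and $\{I,J\}$ runs over the unordered pairs of disjoint subsets of size $j$.

Fix such a pair and let $H\subset S_n$ be its stabilizer. The coordinate subspace $E_I\oplus E_J$ defines an object of $\mathcal V_1(H)$. The two blocks $E_J\to E_I$ and $E_I\to E_J$ of $z$ together form an equivariant endomorphism of it, with determinant $(-1)^jz_{IJ}z_{JI}$. This determinant is thus a reduced norm of $A\otimes F_H$, and its norm to $F$ is $\pm P_j$. Constants are $n$-th powers, so they lie in $\mathcal N_1$. Hence $P_j$ is invariant, and it lies in $\mathcal N_1$ by (\ref{norms}).

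Invariance of the unit now forces $e$ to be even. Finally $v^2=\pm\Nrd(\chi'(x))$, where $\chi$ is the characteristic polynomial of $x\in A$.
\end{proof}

A \emph{Young subgroup} of $S_n$ is the group of permutations preserving each block of a partition of $\{1,\dots,n\}$.

\begin{proposition}\label{picard}
If $H$ is a Young subgroup, then $\mathrm{Pic}(X_H)=0$.
\end{proposition}

\begin{proof}
Since $\Omega$ is open in a representation, every line bundle on $X_H$ comes from a character of $T\rtimes H$. It suffices to show that each character is the character of a semi-invariant unit of $\Omega$.

Let $B_1,\dots,B_l$ be the blocks, of sizes $n_1,\dots,n_l$. The characters that are trivial on $T$ are generated by the signs of the factors of $H$. These are realized by the Vandermonde products of the blocks.

Write characters of $\widetilde T$ additively, and let $s_a$ be the sum of the coordinate characters indexed by $B_a$. The $H$-invariant characters of $T$ are the sums $\sum m_as_a$ with $\sum m_an_a=0$. They are generated by the elements
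\[
\nu_{ab}=\frac{n_bs_a-n_as_b}{\gcd(n_a,n_b)}.
\]
Indeed, after localizing at a prime $p$, fix $a$ with $n_a$ of minimal $p$-adic valuation; the $\nu_{ab}$ with $b\neq a$ then form a basis.

It remains to realize $\nu_{ab}$. Let $g=\gcd(n_a,n_b)$ and let $j$ divide $g$. Take the product of the $z_{IJ}$ over all subsets $I\subset B_a$ and $J\subset B_b$ of size $j$. It is a semi-invariant unit, and its $T$-character is
\[
\binom{n_a-1}{j-1}\binom{n_b}{j}s_a-\binom{n_a}{j}\binom{n_b-1}{j-1}s_b
=\binom{n_a-1}{j-1}\binom{n_b-1}{j-1}\frac gj\,\nu_{ab}.
\]
For a prime $p$, take for $j$ the largest power of $p$ dividing $g$. By Lucas' theorem, the coefficient of $\nu_{ab}$ is then prime to $p$. So these coefficients generate the unit ideal, and $\nu_{ab}$ is realized.
\end{proof}

\subsection{Bundles induced from Young subgroups}

Fix $k$. Let $K(H)$ be the Grothendieck group of $\mathcal V_k(H)$ with respect to direct sums. For $H'\subset H$ we have the induction functor
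\[
\Ind_{H'}^H\,\mathcal U=\bigoplus_{\sigma\in H/H'}\sigma_*\mathcal U,
\]
and we write $\Ind_H$ for $\Ind_H^{S_n}$.

Suppose that $\mathcal W,\mathcal W'\in\mathcal V_k(H)$ have the same rank. Then $\mathrm{Hom}(\mathcal W,\mathcal W')$ descends to a vector bundle on $X_H$, in which the isomorphisms form a dense open subset. So there is an equivariant rational isomorphism $\varphi:\mathcal W\dashrightarrow\mathcal W'$. Its determinant is a rational section of a line bundle on $X_H$.

For $H=S_n$, the class of $\dv(\det\varphi)$ in
\[
\Theta=\mathrm{Div}(X)/\dv(\mathcal N_k)
\]
does not depend on $\varphi$. It is additive under direct sums and composition. It therefore defines a homomorphism
\[
d:\{\xi\in K(S_n):\mathrm{rank}\,\xi=0\}\longrightarrow\Theta.
\]

Call a Young subgroup $H$ \emph{admissible} if it fixes a character of $\widetilde T$ of weight $k$. In that case $\mathcal V_k(H)$ contains a line bundle, so $F_H$ splits $A^{\otimes k}$.

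\begin{lemma}\label{induced}
If $H$ is admissible and $\theta\in K(H)$ has rank zero, then $d(\Ind_H\theta)=0$.
\end{lemma}

\begin{proof}
Write $\theta$ as a difference of two bundles of equal rank, and choose a rational isomorphism $\psi$ between them. By Proposition \ref{picard}, $\dv(\det\psi)=\dv(f)$ for some $f\in F_H^\times$. The determinant of $\Ind_H\psi$ is the product of the conjugates of $\det\psi$. Its divisor is therefore
\[
(\pi_H)_*\dv(f)=\dv\bigl(N_{F_H/F}f\bigr).
\]
Since $F_H$ splits $A^{\otimes k}$, this norm lies in $\mathcal N_k$.
\end{proof}

\begin{proposition}\label{dzero}
If $W$ and $W'$ are representations of $GL_n$ of weight $k$ and of the same dimension, then $d([W]-[W'])=0$.
\end{proposition}

\begin{proof}
Put $\xi=[W]-[W']$. Decomposing into eigenspaces of $\widetilde T$ gives a finite sum
\[
\xi=\sum_\mu\Ind_{H_\mu}\theta_\mu,\qquad\theta_\mu\in K(H_\mu).
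\]
Here $\mu$ runs over characters of weight $k$ up to permutation, and $H_\mu$ is the stabilizer of $\mu$. Each $H_\mu$ is admissible.

Fix a prime $p$, and let $q$ be the largest power of $p$ dividing both $n$ and $k$. The stabilizer $H_0$ of $\{1,\dots,q\}$ is admissible, because $q$ divides $k$.

We claim that a Sylow $p$-subgroup of $H_\mu$ preserves a subset of size $q$. Its orbits have $p$-power size, and $\mu$ is constant on each of them. Thus $n$ and $k$ are integral combinations of the orbit sizes, and some orbit has size at most $q$. The total size of all the orbits of size at most $q$ is then a positive multiple of $q$. Adding these orbits in order of decreasing size, we reach a union of size exactly $q$. This proves the claim.

Let $H'_\mu$ be the stabilizer in $H_\mu$ of such a subset. Its index $m_\mu$ in $H_\mu$ is prime to $p$, and it lies in a conjugate of $H_0$. The elements $m_\mu\theta_\mu$ and $\Ind_{H'_\mu}^{H_\mu}(\theta_\mu|_{H'_\mu})$ have the same rank. By Lemma \ref{induced},
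\[
m_\mu\Ind_{H_\mu}\theta_\mu-\Ind_{H'_\mu}(\theta_\mu|_{H'_\mu})\in\ker d.
\]
The second term is induced from $H_0$. So, with $m=\prod m_\mu$, there is $\theta\in K(H_0)$ such that $m\xi-\Ind_{H_0}\theta\in\ker d$. As $\xi$ has rank zero, so does $\theta$. Lemma \ref{induced} now gives $m\,d(\xi)=0$.

Thus, for every prime $p$, the element $d(\xi)$ is killed by an integer prime to $p$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detone}]
Choose an equivariant rational isomorphism $\varphi:W\dashrightarrow W'$ over $\Omega$. Through the fixed isomorphism $\det W\simeq\det W'$, its determinant is an element of $F^\times$. By Proposition \ref{dzero}, it is the product of an element of $\mathcal N_k$ and a unit of $X$. By Proposition \ref{units}, it lies in $\mathcal N_k$. It is therefore the determinant of an equivariant rational automorphism of $W$. Composing $\varphi$ with the inverse of this automorphism, we may assume $\det\varphi=1$.

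The map $PGL_n\times^{T\rtimes S_n}\Omega\to M_n\times M_n$ is an open immersion. So $\varphi$ extends to a $PGL_n$-equivariant rational map
\[
M_n\times M_n\dashrightarrow SL(W,W').
\]
Twist this map by a torsor over any field containing $\C$. The source becomes an affine space over an infinite field, so its rational points are dense. Hence the target has a rational point.
\end{proof}

\section{The higher Rost invariants of $PGL_n$ vanish}

\begin{proof}[Proof of Theorem \ref{finite}]
The torsor is defined over a subfield that is finitely generated over $\C$. We may thus assume that it is the generic fibre of an $S$-torsor $\widetilde X\to X$, with $X$ smooth and connected. We must show that the pullback of $\widehat c$ to $X$ vanishes after shrinking.

After conjugation, $\rho$ has values in $PU_n$. Put
\[
\Gamma=S\times_{PU_n}U_n,\qquad Y=\B\Gamma.
\]
The group $\Gamma$ is a central extension of $S$ by $U_1$. So $Y$ has a covering $\widetilde Y\simeq\B U_1$ with group $S$, and
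\begin{equation}\label{odd}
H^{\mathrm{odd}}(Y,\Q)=0.
\end{equation}
There are four steps:
\begin{enumerate}
\item[(I)] we lift $X\to\B S$ to a continuous map $X\to Y$;
\item[(II)] we write the pullback of $c$ to $Y$ as the leading term of a class $\xi\in K^0(Y)$;
\item[(III)] we lift $\xi$ to a class in $K^0(Y,X)$ with zero Chern character;
\item[(IV)] we lift $c$ to a rationally trivial class in $H^{2i}(Y,X;\Z)$, and conclude.
\end{enumerate}

(I) The obstruction to the lifting is pulled back from $H^3(S,\Z)$. It is thus a torsion class in $H^3(X,\Z)$, and it vanishes after shrinking by Theorem \ref{BO}. Fix a lifting. Using mapping cylinders, we obtain a pair $(Y,X)$ and a finite covering of pairs $(\widetilde Y,\widetilde X)\to(Y,X)$. Relative classes on $(Y,X)$ can be pulled back whenever we shrink $X$ further.

(II) The pullback of $c$ to $\B U_n$ is a homogeneous symmetric polynomial $f$ of degree $i$ in the Chern roots, with integer coefficients. It vanishes on the classifying space of the centre, so $f(1,\dots,1)=0$. Define
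\[
\xi=f(t_1-1,\dots,t_n-1)\in\Z[t_1,\dots,t_n]^{S_n}\subset R(GL_n).
\]
Evaluate $f$ on the Chern roots in connective $K$-theory, for the orientation given by $L-1$ on line bundles $L$. This gives a class $\xi'\in ku^{2i}(\B U_n)$. It maps to $\xi$ in $K^0(\B U_n)$ and to $f$ in $H^{2i}(\B U_n,\Z)$. We use the letters $c$, $\xi$, $\xi'$ also for the pullbacks to $Y$.

Let $\xi_k$ be the homogeneous part of $\xi$ of degree $k$ in the $t_j$. Then
\[
\sum_k\xi_k(1,\dots,1)\,t^k=f(1,\dots,1)(t-1)^i=0.
\]
So each nonzero $\xi_k$ is a difference $[W_k]-[W'_k]$ of nonzero representations of weight $k$ and of the same dimension.

(III) Apply Theorem \ref{detone} to the $PGL_n$-torsor induced from $\widetilde X\to X$. After shrinking, we obtain $S$-equivariant morphisms
\[
g_k:\widetilde X\longrightarrow SL(W_k,W'_k).
\]
A matrix of determinant one over a field is a product of elementary matrices. Apply this over the function field of each component of $\widetilde X$. After shrinking again, each $g_k$ is homotopic to a constant map. The homotopy need not be equivariant.

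The representations $W_k$ and $W'_k$ of $\Gamma$ define topological vector bundles on $Y$. Since $g_k$ is equivariant, it gives an isomorphism between their restrictions to $X$. The sum over $k$ of the resulting difference classes is a lift $\zeta\in K^0(Y,X)$ of $\xi$.

On $\widetilde Y$ the two bundles become $L^k\otimes W_k$ and $L^k\otimes W'_k$, where $L$ is the line bundle of the standard character of $U_1$. Over $\widetilde X$ the isomorphism between them is $\mathrm{id}\otimes g_k$. It is homotopic to an isomorphism that extends over $\widetilde Y$. Therefore $\zeta$ pulls back to zero in $K^0(\widetilde Y,\widetilde X)$. Pullback along a finite covering is injective on rational cohomology, so
\begin{equation}\label{chzero}
\ch(\zeta)=0.
\end{equation}

(IV) The class $\xi$ vanishes on $X$, so $\xi'|_X$ has zero Chern character. By Lemma \ref{genericK}(i), it vanishes after shrinking. Choose a lift $\xi''\in ku^{2i}(Y,X)$ of $\xi'$. Its image $\widetilde c\in H^{2i}(Y,X;\Z)$ is a lift of $c$. Its image in $K^0(Y,X)$ is a lift of $\xi$, and so equals $\zeta+\partial\kappa$ for some $\kappa\in K^{-1}(X)$. By (\ref{chzero}),
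\[
\partial\,\ch(\kappa)=\widetilde c_{\Q}+(\text{terms of degree}>2i).
\]
By (\ref{odd}), the boundary map $\partial$ is injective on $H^{\mathrm{odd}}(X,\Q)$. Thus $\ch(\kappa)$ has no component of degree less than $2i-1$. By Lemma \ref{genericK}(ii), after shrinking, its component of degree $2i-1$ comes from a class $\gamma\in H^{2i-1}(X,\Z)$.

The class $\widetilde c-\partial\gamma$ is a lift of $c$ and is rationally zero. Hence it equals $\beta y$ for some $y\in H^{2i-1}(Y,X;\Q/\Z)$. In $H^{2i-1}(Y,\Q/\Z)$, the image of $y$ and the pullback of $\widehat c$ both have Bockstein $c$. By (\ref{odd}) they are equal. So $\widehat c$ comes from a relative class, and it vanishes on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=PGL_n$, let $U/G$ approximate $\B G$, and let $S\subset G$ be the subgroup of Lemma \ref{versal}. Both $U/G$ and $U/S$ satisfy $(*)$.

Let $c\in H^{2i}(U/G,\Z)$. Its pullback to $U/S$ is $\beta\widehat c$. By Lemma \ref{bockstein} and Theorem \ref{finite}, $r(c)$ pulls back to zero in $H^0(U/S,\HH^{2i-1}(\Q/\Z))$. By Lemma \ref{versal}, the map $U/S\to U/G$ has a rational section. Pulling back along it shows that $r(c)$ vanishes at the generic point of $U/G$. So $r(c)=0$, and we conclude by (\ref{criterion}).
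\end{proof}

\section{Results on Azumaya algebras and on matrix invariants}

\begin{proposition}\label{azumaya}
Let $\mathcal A$ be an Azumaya algebra of degree $n$ on a smooth variety $X$. For all $i\geq 2$ and $c\in H^{2i}(\B PGL_n,\Z)$, the class $c(\mathcal A)$ lies in $N^2H^{2i}(X,\Z)$.
\end{proposition}

\begin{proof}
Let $G=PGL_n$ and let $P\to X$ be the $G$-torsor of $\mathcal A$. With $U\subset V$ as before, $X'=(P\times U)/G$ is an open subset of the vector bundle $(P\times V)/G$ over $X$. Its complement has codimension at least three. Using the zero section and Theorem \ref{BO}, we see that
\[
H^a(X,\HH^j(\Z))\longrightarrow H^a(X',\HH^j(\Z))
\]
is injective for $a=0,1$. The pullback of $c(\mathcal A)$ to $X'$ is also the pullback of $c$ along $X'\to U/G$. It lies in $N^2$ by Theorem \ref{main}. Applying the two injections (\ref{edge}) in turn gives $c(\mathcal A)\in N^2$.
\end{proof}

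\begin{proof}[Proof of Theorem \ref{models}]
Let $G=PGL_n$. By \cite{Pr}, $Z(n)=\C(M_n\times M_n)^G$. By the no-name lemma, $U/G$ is stably birational to $X$. After adding trivial summands to $V$, we may assume that $\C(U/G)$ is a purely transcendental extension of $\C(X)$.

Since $X$ is projective, there are a smooth variety $X'$, a proper birational morphism $q:X'\to U/G$, and a morphism $h:X'\to X$ inducing this extension. The map $q$ is an isomorphism over an open subset $B\subset U/G$ whose complement has codimension at least two. The variety $B$ satisfies $(*)$ and dominates $X$, so $X$ satisfies $(*)$.

Let $c\in H^{2i}(X,\Z)$ be torsion modulo $N^2$, so that $r(c)$ is defined. The class $q_*h^*c$ belongs to $H^{2i}(U/G,\Z)=H^{2i}(\B G,\Z)$, and it lies in $N^2$ by Theorem \ref{main}. On $B$ it agrees with $h^*c$. Therefore the pullback of $r(c)$ to $B$ is zero. Galois cohomology injects under purely transcendental extensions, so $r(c)=0$. By (\ref{criterion}), $c\in N^2$.
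\end{proof}

\begin{remark}\label{saltman}
The variety $X$ of Theorem \ref{models} is unirational, so its rational Hodge classes of degree four are algebraic (\cite{BS}). For $i=2$ the theorem thus says that $X$ satisfies the integral Hodge conjecture in codimension two. By \cite{CTV}, this is equivalent to $H^3_{\mathrm{nr}}(X,\Q/\Z)=0$, which is Saltman's theorem \cite{Sa}.
\end{remark}

\begin{remark}
For $i\geq 3$, the cokernel of the cycle map of $\B PGL_n$ has the further layers $N^a/N^{a+1}$ with $2\leq a<i$. Our argument does not reach them, because the lifting in step (I) is available only after removing a divisor.
\end{remark}

\begin{thebibliography}{FZZZ}
\bibitem[An]{An} B. Antieau, On the integral Tate conjecture for finite fields and representation theory, \emph{Algebr. Geom.} 3 (2016).
\bibitem[Be]{Be} P. Belmans, The generic division algebra of degree 5 has rational center, arXiv:2612.01836.
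\bibitem[BO]{BO} S. Bloch, A. Ogus, Gersten's conjecture and the homology of schemes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 7 (1974).
\bibitem[BS]{BS} S. Bloch, V. Srinivas, Remarks on correspondences and algebraic cycles, \emph{Amer. J. Math.} 105 (1983).
\bibitem[CGR]{CGR} V. Chernousov, P. Gille, Z. Reichstein, Resolving $G$-torsors by abelian base extensions, \emph{J. Algebra} 296 (2006).
\bibitem[CTV]{CTV} J.-L. Colliot-Th\'el\`ene, C. Voisin, Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere, \emph{Duke Math. J.} 161 (2012).
\bibitem[CG]{CG} D. Crowley, X. Gu, On $H^*(BPU_n;\Z)$ and Weyl group invariants, arXiv:2103.03523.
\bibitem[Er]{Er} A. V. Ershov, Higher Brauer invariants and birational geometry, arXiv:2612.44275.
\bibitem[Fa]{Fa} F. Fan, The cohomology of the classifying space of $PU(4)$, arXiv:2405.08256.
\bibitem[FZZZ]{FZZZ} F. Fan, J. Zha, Z. Zhang, L. Zhong, Cohomology of $BPU_n$ and rings of invariants of Weyl groups, arXiv:2407.16297.
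\bibitem[GS]{GS} P. Gille, T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.
\bibitem[Gu]{Gu} X. Gu, On the cohomology of the classifying spaces of projective unitary groups, arXiv:1612.00506.
\bibitem[Ho]{Ho} J. Hotchkiss, Hodge theory of twisted derived categories and the period-index problem, preprint, 2022.
\bibitem[Me]{Me} A. Merkurjev, Degree three cohomological invariants of semisimple groups, \emph{J. Eur. Math. Soc.} 18 (2016).
\bibitem[Pa]{Pa} K. Paranjape, Some spectral sequences for filtered complexes and applications, \emph{J. Algebra} 186 (1996).
\bibitem[Pr]{Pr} C. Procesi, Non-commutative affine rings, \emph{Atti Accad. Naz. Lincei Mem.} 8 (1967).
\bibitem[RST]{RST} M. Rost, J.-P. Serre, J.-P. Tignol, La forme trace d'une alg\`ebre simple centrale de degr\'e 4, \emph{C. R. Math. Acad. Sci. Paris} 342 (2006).
\bibitem[Sa]{Sa} D. J. Saltman, $H^3$ and generic matrices, \emph{J. Algebra} 195 (1997).
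\bibitem[To]{To} B. Totaro, The Chow ring of a classifying space, \emph{Proc. Sympos. Pure Math.} 67 (1999).
\bibitem[Ve]{Ve} G. Vezzosi, On the Chow ring of the classifying stack of $PGL_{3,\C}$, \emph{J. reine angew. Math.} 523 (2000).
\bibitem[Vi]{Vi} A. Vistoli, On the cohomology and the Chow ring of the classifying space of $PGL_p$, \emph{J. reine angew. Math.} 610 (2007).
\end{thebibliography}
\end{document}
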